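\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Free boundaries with critical drift]{Smoothness and singular points of the free boundary in the obstacle problem with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the free boundary in the obstacle problem for $(-\Delta)^{1/2}+b\cdot\nabla$ with a smooth obstacle. Near regular points, where it was known to be $C^{1,\alpha}$, we prove that it is $C^\infty$.

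At all other free boundary points, the known bound on the separation between solution and obstacle was $O(r^{2-\eps})$. We prove the optimal bound $O(r^2)$, and show that the quadratic blow-up is a unique polynomial which depends continuously on the point. The points where it is nonzero lie locally in $C^1$ manifolds of dimension at most $n-1$.

The results hold for all symmetric stable operators of order $1$ with smooth positive kernel, plus a drift. No monotonicity formula is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the free boundary $\Gamma=\de\{u=\varphi\}$ in the problem
\begin{equation}\label{eq.pb1}
\min\big\{(-\Delta)^{1/2}u+b\cdot\nabla u,\ u-\varphi\big\}=0\quad\text{in }\R^n,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $n\ge2$ and $b\in\R^n$. It describes the optimal stopping of a Cauchy process with drift. By harmonic extension, it is also a thin obstacle problem with an oblique boundary condition.

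The drift and the diffusion have the same order, and this has two consequences. The vanishing order of $u-\varphi$ changes along the free boundary, and the monotonicity formulas of the case $b=0$ are not available. The first fact has been the obstruction to higher regularity, and the second to the study of singular points. We address both questions.

\subsection{Known results}
For $(-\Delta)^s$ without drift, Caffarelli, Salsa, and Silvestre \cite{CSS08} showed that the regular points form a $C^{1,\alpha}$ hypersurface, and that $u-\varphi=O(r^2)$ at the remaining free boundary points. The regular set is in fact $C^\infty$ \cite{KPS15,DS16,JN17,KRS19}. Singular points were studied by Garofalo and Petrosyan \cite{GP09}, and a full description of the free boundary when $\Delta\varphi\le0$ is due to Barrios, Figalli, and Ros-Oton \cite{BFR18}. Both works rely on monotonicity formulas.

For other symmetric stable operators, the regular set is $C^{1,\alpha}$ by \cite{CRS17}, and it is $C^\infty$ for smooth kernels by \cite{AR20}; see \cite{BRW25} for a second proof. At the remaining points, \cite{CRS17} gives upper bounds with exponents smaller than $2$.

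With a drift and $s>\frac12$, the $C^{1,\alpha}$ theory is in \cite{PP15,GPPS17}, and Kukuljan \cite{Kuk21} obtained $C^\infty$ regularity for irrational $s$.

The critical problem \eqref{eq.pb1} was studied by Fern\'andez-Real and Ros-Oton \cite{FR18}. They proved that at each $x_0\in\Gamma$ either
\begin{equation}\label{eq.reg}
0<cr^{1+\tilde\gamma(x_0)}\le\sup_{B_r(x_0)}(u-\varphi)\le Cr^{1+\tilde\gamma(x_0)}\quad\text{for all }r\in(0,1),
\end{equation}
with $\tilde\gamma(x_0)\in(0,1)$, or
\begin{equation}\label{eq.deg}
\sup_{B_r(x_0)}(u-\varphi)\le C_\eps r^{2-\eps}\quad\text{for all }\eps>0,\ r\in(0,1).
\end{equation}
The points satisfying \eqref{eq.reg} are called \emph{regular}. They form a relatively open $C^{1,\alpha}$ subset of $\Gamma$, and $\tilde\gamma=\frac12+\frac1\pi\arctan(b\cdot\nu)$, where $\nu$ is the unit normal pointing into $\{u>\varphi\}$. Figalli, Ros-Oton, and Serra \cite{FRS23} later made this theory quantitative and found the optimal regularity of $u$. To our knowledge, for $b\ne0$ neither the $C^{1,\alpha}$ regularity nor the bound \eqref{eq.deg} has been improved, and the structure of the set of non-regular points has remained open.

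\subsection{Main result}
We assume that
\begin{equation}\label{eq.obst}
\varphi\in C^\infty(\R^n),\qquad\|\varphi\|_{C^4(\R^n)}<\infty,\qquad\varnothing\ne\{\varphi>0\}\Subset\R^n.
\end{equation}

\begin{thm}\label{thm.1}
Let $u$ solve \eqref{eq.pb1}, with $\varphi$ as in \eqref{eq.obst} and $b\in\R^n$. Then $\Gamma$ is the disjoint union of the set of regular points and a compact set $\Sigma$, and the following hold.
\begin{enumerate}[\upshape(i)]
\item In a neighbourhood of each regular point, $\Gamma$ is a $C^\infty$ hypersurface.
\item For each $x_0\in\Sigma$ there is a symmetric matrix $A_{x_0}\ge0$ such that
\[
u(x)-\varphi(x)=\tfrac12(x-x_0)\cdot A_{x_0}(x-x_0)+o\big(|x-x_0|^2\big).
\]
The map $x_0\mapsto A_{x_0}$ is continuous, and the remainder is uniform on $\Sigma$. In particular, $\sup_{B_r(x_0)}(u-\varphi)\le Cr^2$ with $C$ independent of $x_0\in\Sigma$.
\item In a neighbourhood of each $x_0\in\Sigma$, the set $\Sigma$ is contained in a $C^1$ manifold of dimension $\dim\ker A_{x_0}$.
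\end{enumerate}
\end{thm}

If $A_{x_0}\neq0$, the contact set has density zero at $x_0$, so $x_0$ is a singular point in the usual sense. Under the concavity assumption of \cite[Section 9]{FR18}, this is the case at every point of $\Sigma$. We thus obtain the analogue of \cite{BFR18} for critical drift, a question left open in that section.

\begin{cor}\label{cor.1}
Assume in addition that $\Delta\varphi+b\cdot D^2\varphi\,b\le0$ in $\{\varphi>0\}$. Then $A_{x_0}\ne0$ for all $x_0\in\Sigma$. Hence $\Gamma$ is the union of a $C^\infty$ hypersurface and a compact set covered by finitely many $C^1$ manifolds of dimension at most $n-1$.
\end{cor}

\begin{rem}
Take a ball $B\subset\{u>\varphi\}$, a cutoff $\zeta\in C^\infty_c(B)$ with $0\le\zeta\le1$, and any smooth $F\ge0$. Then $u$ also solves \eqref{eq.pb1} with the obstacle $(1-\zeta)\varphi+\zeta(u-F)$, and it exceeds this obstacle by exactly $F$ in $\{\zeta=1\}$. So the exponent $2$ in (ii) is optimal. Moreover, without an assumption like that of Corollary \ref{cor.1}, the set $\{A_{x_0}=0\}$ can have positive measure.
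\end{rem}

The proof of (i) uses no expansion in powers of the distance. We slide the solution along the free boundary with a family of diffeomorphisms, and show that high order differences with respect to the parameter solve a linear equation with a small error. A barrier built from $\de_n(u-\varphi)$ then improves the tangential regularity by a definite amount. The variation of $\tilde\gamma$ causes only an arbitrarily small loss. The use of such a family is the parameter trick of \cite{Ang90,EPS03}, and the quantity we estimate is a discrete form of Alinhac's good unknown \cite{Ali89}. Tangential differences also appear in \cite{BRW25}, combined there with weighted energy estimates.

For (ii), we show that $w=(-\Delta)^{1/2}u+b\cdot\nabla u$ satisfies
\[
\int_{\R^n}\frac{w(y)}{|y-x_0|^{n+1}}\,dy<\infty\quad\text{for all }x_0\in\Sigma.
\]
At a given scale, the mass of $w$ is controlled by the capacity of the contact set times the failure of convexity of $u-\varphi$. The same product measures how much the convexity improves at the next scale, so it is summable over scales. The improvement of convexity goes back to Caffarelli \cite{Caf77}, and Savin and Yu \cite{SY19} used it in place of monotonicity formulas in the fully nonlinear obstacle problem. Part (iii) follows from Whitney's theorem, as in \cite{Caf98}.

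\subsection{Other operators of order 1 with drift}
Let
\begin{equation}\label{eq.L}
Lu(x)=\int_{\R^n}\Big(\frac{u(x+y)+u(x-y)}2-u(x)\Big)K(y)\,dy,\qquad K(y)=\frac{\mu(y/|y|)}{|y|^{n+1}},
\end{equation}
where
\begin{equation}\label{eq.mu}
\mu\in C^\infty(\Sp^{n-1})\text{ is even and positive},
\end{equation}
and consider
\begin{equation}\label{eq.pb2}
\min\big\{-Lu+b\cdot\nabla u,\ u-\varphi\big\}=0\quad\text{in }\R^n,\qquad\lim_{|x|\to\infty}u(x)=0.
\end{equation}
The dichotomy \eqref{eq.reg}--\eqref{eq.deg} holds here too \cite[Theorem 1.3]{FR18}, with
\[
\tilde\gamma=\frac12+\frac1\pi\arctan\frac{b\cdot\nu}{\chi(\nu)},\qquad\chi(\xi)=\frac\pi2\int_{\Sp^{n-1}}|\theta\cdot\xi|\,\mu(\theta)\,d\theta.
\]

\begin{thm}\label{thm.2}
Let $L$ satisfy \eqref{eq.L}--\eqref{eq.mu}, let $b\in\R^n$, and let $u$ solve \eqref{eq.pb2} with $\varphi$ as in \eqref{eq.obst}. Then all the conclusions of Theorem \ref{thm.1} hold.
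\end{thm}

For anisotropic kernels, (ii) and (iii) appear to be new even when $b=0$. Our data are smoother than in \cite{FR18}, where $\mu$ is only bounded and $\varphi\in C^{2,1}$. For (ii) and (iii) we use no more than four derivatives of $\varphi$.

\subsection{Structure of the work}
Section \ref{sec.2} collects the facts we need from \cite{FR18} and from linear theory. Sections \ref{sec.3} and \ref{sec.4} deal with regular points. Sections \ref{sec.5} and \ref{sec.6}, which are independent of those two, deal with the set $\Sigma$. The theorems are proved in Section \ref{sec.7}, and Corollary \ref{cor.1} in Section \ref{sec.8}.

\section{Notation and preliminaries}\label{sec.2}

From now on $u$ is as in Theorem \ref{thm.2}. We write $\LL=-L+b\cdot\nabla$, $\LL^*=-L-b\cdot\nabla$, and
\[
v=u-\varphi,\qquad w=\LL u,\qquad f=\LL\varphi,\qquad\Lambda=\{v=0\},\qquad\Omega=\{v>0\}.
\]
Thus $\LL v=w-f$, where $f$ is smooth and $D^2f$ is bounded. We set $d(x)=\operatorname{dist}(x,\Lambda)$, and denote by $\Sigma$ the set of non-regular points of $\Gamma$. Constants may depend on $n,\mu,b,\varphi$. For an integer $k\ge1$, the H\"older norm of exponent $k$ is that of $C^{k-1,1}$.

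The next statement gathers Lemma 3.1, Proposition 3.3, Theorems 1.3 and 7.1, and Step 1 in the proof of Proposition 8.1 of \cite{FR18}.

\begin{thm}[\cite{FR18}]\label{thm.FR}
\begin{enumerate}[\upshape(a)]
\item We have $v\in C^{1,\tau}(\R^n)$ for some $\tau>0$, and $D^2v\ge-C\,\Id$.
\item The regular set is relatively open in $\Gamma$ and locally $C^{1,\alpha}$, for some $\alpha\in(0,1)$. At the points of $\Sigma$, \eqref{eq.deg} holds.
\item Let $0$ be a regular point with $\nu(0)=e_n$. There are $\sigma_0,C>0$ and bounded functions $Q_i$ such that, for $z\in\Gamma$ and $x$ close to $0$,
\[
\Big|\de_iv(x)-Q_i(z)\big((x-z)\cdot\nu(z)\big)_+^{\tilde\gamma(z)}\Big|\le C|x-z|^{\tilde\gamma(z)+\sigma_0}.
\]
Moreover, $Q_n$ is continuous and positive at $0$.
\end{enumerate}
\end{thm}

By (a), $w$ is H\"older continuous. It is nonnegative and vanishes on $\overline\Omega$. At a global minimum of a nonconstant function $U$ we have $\LL U<0$. This gives the comparison principle for $\LL$. It also gives $u>0$, so that $\Lambda\subset\{\varphi>0\}$ is compact.

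\begin{lem}\label{lem.G}
The operator $\LL$ has a fundamental solution $G$ which is homogeneous of degree $1-n$, and smooth and positive in $\R^n\setminus\{0\}$. Moreover:
\begin{enumerate}[\upshape(a)]
\item $u=G*w$.
\item If $g\ge0$ is bounded with compact support, then $G*g$ attains its maximum on $\operatorname{supp}g$.
\item If $U$ is bounded and $\LL U=F$ in $B_r(x)$, with $F$ smooth, then $U$ is smooth in $B_r(x)$, and for every $k\ge0$
\[
r^k|D^kU(x)|\le C_k\bigg(\int_{\R^n}\frac{r|U(y)|\,dy}{(r+|y-x|)^{n+1}}+r^{k+1}\|D^kF\|_{L^\infty(B_r(x))}\bigg).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transform preserves the class of homogeneous distributions that are smooth outside the origin \cite[Theorems 7.1.16 and 7.1.18]{Hor}. Hence the symbol $\chi(\xi)+ib\cdot\xi$ is smooth for $\xi\ne0$. Its reciprocal is locally integrable because $n\ge2$, and we let $G$ be its inverse Fourier transform.

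By comparison, $G*g\ge0$ whenever $0\le g\in C_c^\infty$. So $G\ge0$, and $G$ cannot vanish at a point $x\neq0$ because $\LL G(x)=0$. Parts (a) and (b) also follow by comparison, since all the functions involved tend to zero at infinity.

For (c), take $r=1$ and $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ near $0$. Then $\LL(\zeta G)=\delta_0+R$, where $R$ is smooth and $|D^kR(y)|\le C_k(1+|y|)^{-n-1}$. Therefore $U=(\zeta G)*F-R*U$ in $B_{1/2}(x)$.
\end{proof}

\section{The operator under changes of variables}\label{sec.3}

Here we estimate how $\LL$ depends on a change of variables. We write points as $x=(x',t)$, and $\R^n_+=\{t>0\}$. Fix an integer $N\ge2$. For functions $W$ and vector fields $\xi$ that are smooth in $\R^n_+$, and for $\sigma\in(0,1]$, let
\[
\|W\|_\kappa=\max_{0\le k\le N+3}\sup_{\R^n_+}t^{k-\kappa}|D^kW|,\qquad[\xi]_\sigma=\max_{1\le k\le N+3}\sup_{\R^n_+}t^{k-\sigma}|D^k\xi|.
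\]
Integrating $D\xi$ along a path that first goes up by $|x-y|$, we find
\begin{equation}\label{eq.hold}
|\xi(x)-\xi(y)|\le C_\sigma[\xi]_\sigma|x-y|^\sigma\quad\text{for }x,y\in\R^n_+.
\end{equation}

We call $\Theta\in C^1(\R^n;\R^n)$ \emph{admissible} if it is smooth in $\R^n_+$ and $\|D\Theta-\Id\|_{L^\infty}<\frac14$. Such a map is a diffeomorphism of $\R^n$. Let $W\in C^1_c(\R^n)$ be smooth in $\R^n_+$ and zero in $\{t\le0\}$, and define
\[
\A(\Theta)W=\big(\LL(W\circ\Theta^{-1})\big)\circ\Theta\quad\text{in }\R^n_+.
\]
For $\xi_i\in C^1_c(\R^n;\R^n)$ smooth in $\R^n_+$, we denote by $D^k\A(\Theta)[\xi_1,\dots,\xi_k]W$ the derivative $\de_{s_1}\cdots\de_{s_k}$ of $\A(\Theta+\sum s_i\xi_i)W$ at $s=0$.

\begin{prop}\label{prop.multi}
At each point of $\R^n_+$, the function $s\mapsto\A(\Theta+\sum s_i\xi_i)W$ is smooth near $0$. If $1\le k\le N+1$, $\sigma\in(0,1]$, $0<\kappa+\sigma-1<1$, and $[\Theta]_1\le M$, then
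\[
\big|D^k\A(\Theta)[\xi_1,\dots,\xi_k]W\big|\le C\,[\xi_1]_\sigma[\xi_2]_1\cdots[\xi_k]_1\|W\|_\kappa\,t^{\kappa+\sigma-2},
\]
where $C$ depends only on $\LL,N,M,\kappa,\sigma$. Moreover, with $U=W\circ\Theta^{-1}$ and $\tilde\xi=\xi\circ\Theta^{-1}$,
\begin{equation}\label{eq.lin}
D\A(\Theta)[\xi]W=\big(\tilde\xi\cdot\nabla\LL U-\LL(\tilde\xi\cdot\nabla U)\big)\circ\Theta.
\end{equation}
\end{prop}

\begin{proof}
Fix $x=(x',t)$ and a smooth radial $\zeta$ with $\one_{B_{1/2}}\le\zeta\le\one_{B_1}$. Let $K_2(y)=(1-\zeta(8y/t))K(y)$ and $\LL_2U=\int(U-U(\cdot+y))K_2(y)\,dy$. We treat separately $\LL_2$ and $\LL_1=\LL-\LL_2$.

\emph{Step 1: The far part.} The contribution of $\LL_2$ to $\A(\Theta)W(x)$ is
\[
W(x)\int_{\R^n}K_2-\int_{\R^n_+}W(y)\,K_2\big(\Theta(y)-\Theta(x)\big)\det D\Theta(y)\,dy.
\]
The first term does not depend on $\Theta$, and we may differentiate the second under the integral sign. Each $\xi_i$ then enters either through $D\xi_i(y)$, or through $\xi_i(y)-\xi_i(x)$ together with one more derivative of $K_2$. On the support of the integrand $|y-x|\ge ct$, and so $y_n\le C|y-x|$. By \eqref{eq.hold}, the integrand is at most $C[\xi_1]_\sigma[\xi_2]_1\cdots[\xi_k]_1\|W\|_\kappa$ times
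\[
y_n^\kappa\big(y_n^{\sigma-1}+|y-x|^{\sigma-1}\big)|y-x|^{-n-1}\le C|y-x|^{\kappa+\sigma-2-n}.
\]
We used that $\kappa\ge\kappa+\sigma-1>0$. Since $\kappa+\sigma<2$, the integral over $|y-x|\ge ct$ is $Ct^{\kappa+\sigma-2}$.

\emph{Step 2: The near part.} For $z\in B_{1/2}$ let $\hat W(z)=W(x+tz)$ and $\hat\Theta(z)=t^{-1}(\Theta(x+tz)-\Theta(x))$, and define $\hat\xi_i$ in the same way as $\hat\Theta$. In $C^{N+3}(B_{1/2})$ these functions are bounded by $Ct^\kappa\|W\|_\kappa$, $CM$, and $Ct^{\sigma-1}[\xi_i]_\sigma$, respectively. Also, $\hat\Theta(B_{1/2})\supset B_{3/8}$.

The contribution of $\LL_1$ is a fixed linear functional on $C^2(B_{1/8})$, of norm at most $C/t$, applied to $\hat W\circ\hat\Theta^{-1}$. The derivative of $\hat W\circ\hat\Theta^{-1}$ in the direction $\hat\xi$ is
\begin{equation}\label{eq.inv}
-\big(D\hat W\,(D\hat\Theta)^{-1}\hat\xi\big)\circ\hat\Theta^{-1}.
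\end{equation}
By iteration, the $k$-th derivative is bounded in $C^2(B_{1/8})$ by $C\|\hat W\|_{C^{k+2}}\prod\|\hat\xi_i\|_{C^{k+2}}$. This gives the estimate.

Finally, the derivative of $W\circ(\Theta+s\xi)^{-1}$ at $s=0$ is $-\tilde\xi\cdot\nabla U$, uniformly in $\R^n$ and in $C^2$ near $\Theta(x)$. Thus \eqref{eq.lin} follows from the chain rule.
\end{proof}

\section{$C^\infty$ regularity of the free boundary around regular points}\label{sec.4}

In this section $0$ is a regular point, $\nu(0)=e_n$, and $\gamma=\tilde\gamma(0)$. Near $0$ we have $\Omega=\{x_n>\psi(x')\}$, with $\psi\in C^{1,\alpha}$, $\psi(0)=0$, and $\nabla\psi(0)=0$. Our goal is the following.

\begin{thm}\label{thm.smooth}
For every $\beta>1$, the function $\psi$ is $C^\beta$ in a neighbourhood of $0$.
\end{thm}

\subsection{Flattening the free boundary}
For each small $\eps>0$ there is a neighbourhood of $0$ in which
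\begin{equation}\label{eq.growth}
\de_nv\ge cd^{\gamma+\eps}\quad\text{and}\quad|D^kv|\le C_kd^{1+\gamma-\eps-k}\quad\text{in }\Omega,\quad\text{for all }k\ge0.
\end{equation}
Indeed, the first bound and the case $k=1$ follow from Theorem \ref{thm.FR}(c), with $z$ the point of $\Gamma$ closest to $x$. The case $k=0$ follows by integration. For $k\ge2$, apply Lemma \ref{lem.G}(c) to $\de_iv$ in $B_{d(x)}(x)$, using that $|\nabla v(y)|\le C(d(x)+|y-x|)^{\gamma-\eps}$ for all $y\in\R^n$.

We modify $\psi$ outside a small ball, so that $\psi\in C_c^{1,\alpha}(\R^{n-1})$ and $\|\nabla\psi\|_{L^\infty}\le\frac1{20}$. With a standard mollifier $\varrho$ supported in the unit ball of $\R^{n-1}$, let
\[
\Psi(x',t)=\int\psi(x'+tz)\varrho(z)\,dz,\qquad\Phi(x',t)=\big(x',t+\Psi(x',t)\big),\qquad V=v\circ\Phi.
\]
Then $\Phi$ is admissible, it maps $\R^n_+$ onto $\{x_n>\psi(x')\}$, and $|D^k\Phi|\le C_kt^{1-k}$ for $k\ge1$. Near $0$, $d\circ\Phi$ is comparable to $t$, and by \eqref{eq.growth}
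\begin{equation}\label{eq.V}
|D^kV|\le C_kt^{1+\gamma-\eps-k}\quad\text{for all }k\ge0.
\end{equation}

For $1\le p\le q$, we say that $\mathbf P(p,q)$ holds if $\psi$ is $C^q$ near $0$ and, for every $\eps>0$, there are $r,C>0$ such that
\[
\|V(\cdot,t)\|_{C^p(\{|x'|<r\})}\le Ct^{\gamma-\eps}\quad\text{for }0<t<r.
\]
By \eqref{eq.V}, $\mathbf P(1,1+\alpha)$ holds. Theorem \ref{thm.smooth} will follow by iterating the next result.

\begin{prop}\label{prop.boot}
Let $1\le p\le q$, $q>1$, and $\ell=\min\{1,q-1\}$. If $\mathbf P(p,q)$ holds, then so does $\mathbf P(\beta,\beta)$ whenever
\[
1<\beta<\beta_*:=\min\big\{p+\ell,\ q+1-\tfrac1p\big\}.
\]
\end{prop}

\subsection{A supersolution}
The only boundary estimate needed for Proposition \ref{prop.boot} is the following.

\begin{lem}\label{lem.barrier}
For each small $\eps>0$ there are $r,C>0$ with the following property. Let $D\subset\Omega\cap B_r$ be open, and let $U\in C(\R^n)$ be smooth in $D$ and zero outside $D$. If $|\LL U|\le d^{\gamma+2\eps-1}$ in $D$, then $|U|\le C\de_nv$ in $D$.
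\end{lem}

\begin{proof}
Let $\omega=\zeta\de_nv$, where $\zeta\ge0$ is a cutoff equal to $1$ near $0$ and supported where \eqref{eq.growth} holds. Then $\omega\ge0$ is bounded and continuous, and $|\LL\omega|\le C$ in $\Omega$ near $0$. Define $s>0$ by $(1+s)(\gamma+\eps)=\gamma+2\eps$. The quantity
\[
\omega(y)^{1+s}-\omega(x)^{1+s}-(1+s)\omega(x)^s\big(\omega(y)-\omega(x)\big)
\]
is nonnegative by convexity, and equals $s\,\omega(x)^{1+s}$ for $y\in\Lambda$. Since $\Gamma$ is $C^1$ near $0$, we have $\int_\Lambda K(y-x)\,dy\ge c/d(x)$. Hence, in $\Omega$ near $0$,
\[
\LL(\omega^{1+s})\le(1+s)\omega^s\LL\omega-c\,\omega^{1+s}/d\le C-cd^{\gamma+2\eps-1}.
\]
As $\gamma+2\eps<1$, the function $Z=(\sup\omega)^s\,\omega-\omega^{1+s}\ge0$ satisfies $\LL Z\ge cd^{\gamma+2\eps-1}$ in $\Omega\cap B_r$ for $r$ small. By comparison, $|U|\le CZ\le C\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.smooth}}

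\begin{proof}[Proof of Proposition \ref{prop.boot}]
Fix $\beta'\in(\beta,\beta_*)$, and an integer $N$ with $(N/q-1)\ell\ge q+1$. In particular, $N\ge q+1\ge\beta_*$. Let $\eps,\delta>0$ be any sufficiently small numbers. We require $\gamma+2\eps<1$, $\eps<\min\{\gamma,\frac13\}$, and
\begin{equation}\label{eq.eps}
(3p+6)\eps+(N+2)\delta<\beta_*-\beta'.
\end{equation}

\emph{Step 1: A family of solutions.} We replace $v$ by $\zeta v$, where $\zeta$ is a cutoff equal to $1$ near $0$ and supported where \eqref{eq.growth} holds. Now $V\in C^1_c(\R^n)$ vanishes in $\{t\le0\}$ and satisfies \eqref{eq.V} in all of $\R^n_+$. Since $K$ is smooth away from the origin, near $0$ we have $\LL v=F$ in $\Omega$, where $F$ is smooth in a full neighbourhood of $0$.

Take $\rho>0$ so small that this equation, Lemma \ref{lem.barrier}, and the bounds in $\mathbf P(p,q)$ are all available on the set corresponding to $B_{10\rho}$ under $\Phi$, and that $\zeta=1$ there. Let $\vartheta\in C_c^\infty(B_\rho)$, with $0\le\vartheta\le1$ and $\vartheta=1$ in $B_{\rho/2}$. Given a unit vector $e\perp e_n$ and a small $\lambda$, set
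\[
T_\lambda(x)=x+\lambda\vartheta(x)e,\qquad\Phi_\lambda=\Phi\circ T_\lambda,\qquad V_\lambda=V\circ T_\lambda.
\]
Then $\Phi_\lambda$ is admissible and $V_\lambda\circ\Phi_\lambda^{-1}=v$. Therefore,
\begin{equation}\label{eq.family}
\A(\Phi_\lambda)V_\lambda=F\circ\Phi_\lambda\quad\text{in }B_\rho^+:=B_\rho\cap\R^n_+.
\end{equation}
For small $h>0$, let $\xi_j$ and $W_j$ be the $j$-th forward differences of $\lambda\mapsto\Phi_\lambda$ and $\lambda\mapsto V_\lambda$ at $\lambda=0$, with step $h$. For $j\ge1$ they are supported in $B_\rho$. All constants below are independent of $h$ and $e$.

\emph{Step 2: Bounds for the differences.} We claim that, for $1\le j\le N$, $0\le\varkappa\le\min\{j,p\}$, and $\sigma\in(0,1]$,
\begin{gather}
\|W_j\|_{1+\gamma-\eps-\varkappa/p}\le Ch^{\varkappa-\delta},\label{eq.W}\\
\|\xi_j\|_{L^\infty(\R^n_+)}\le Ch^{\min\{j,q\}},\qquad[\xi_j]_\sigma\le Ch^{\ell-\delta},\label{eq.xi1}\\
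[\xi_j]_\sigma\le Ch^{q-\sigma-\delta}\quad\text{if }j\ge q.\label{eq.xi2}
\end{gather}
We use the interpolation inequality
\begin{equation}\label{eq.interp}
\|g\|_{C^k}\le C\|g\|_{L^\infty}^{1-k/k'}\|g\|_{C^{k'}}^{k/k'},
\end{equation}
valid on a ball for real $0\le k\le k'$.

The number $W_j(x)$ is a $j$-th difference of $V(\cdot,t)$ with step $h\vartheta(x)e$. By \eqref{eq.interp}, \eqref{eq.V}, and $\mathbf P(p,q)$,
\[
|W_j(x)|\le Ch^\varkappa\|V(\cdot,t)\|_{C^\varkappa(\{|x'|<2\rho\})}\le Ch^\varkappa t^{1+\gamma-\eps-\varkappa/p}.
\]
Since $T_\lambda$ preserves $t$, \eqref{eq.V} also gives $t^k|D^kW_j|\le C_kt^{1+\gamma-\eps-\varkappa/p}$ for all $k$. Applying \eqref{eq.interp} on $B_{t/2}(x)$, rescaled and with $k'$ large, we get \eqref{eq.W}.

Near $0$, $\Phi(\cdot,t)$ is bounded in $C^q$ and $D\Phi(\cdot,t)$ is bounded in $C^{q-1}$, uniformly in $t$. Thus $|\xi_j|\le Ch^{\min\{j,q\}}$. Next, $D\Phi_\lambda=(D\Phi\circ T_\lambda)(\Id+\lambda\,e\otimes\nabla\vartheta)$, and the $j$-th difference of a product $\lambda g(\lambda)$ at $0$ is $jh$ times the $(j-1)$-th difference of $g$ at $h$. So $|D\xi_j|\le Ch^{\min\{j,q-1\}}$. Interpolating both bounds with $|D^k\xi_j|\le C_kt^{1-k}$ as before, we obtain for $1\le k\le N+3$
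\[
t^k|D^k\xi_j|\le Ch^{\min\{j,q\}-\delta},\qquad t^{k-1}|D^k\xi_j|\le Ch^{\min\{j,q-1\}-\delta}.
\]
The second inequality completes \eqref{eq.xi1}, and a weighted geometric mean of the two gives \eqref{eq.xi2}.

\emph{Step 3: The equation for the $N$-th difference.} For $s\in[0,N]$, consider Newton's interpolation polynomials
\[
\Theta(s)=\sum_{j=0}^N\binom sj\xi_j,\qquad W(s)=\sum_{j=0}^N\binom sjW_j.
\]
They coincide with $\Phi_{sh}$ and $V_{sh}$ for $s=0,1,\dots,N$. For small $h$, $\Theta(s)$ is admissible, $[\Theta(s)]_1\le C$, and $\|W(s)\|_{1+\gamma-\eps}\le C$. For $j\geq1$, the derivatives $\Theta^{(j)}(s)$ and $W^{(j)}(s)$ are bounded linear combinations of the $\xi_i$ and $W_i$ with $i\ge j$. Hence they satisfy \eqref{eq.W}--\eqref{eq.xi2} as well.

Fix $x\in B_\rho^+$, and let
\[
g(s)=\big(\A(\Theta(s))W(s)\big)(x)-F\big(\Theta(s)(x)\big).
\]
By \eqref{eq.family}, $g$ vanishes at $0,1,\dots,N$. By Rolle's theorem $g^{(N)}$ has a zero, so
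\begin{equation}\label{eq.rolle}
|g^{(N)}(0)|\le N\sup_{[0,N]}|g^{(N+1)}|.
\end{equation}
We expand both derivatives by the chain rule. The terms of $g^{(N)}(0)$ in which all $N$ derivatives fall on a single factor add up to
\[
\A(\Phi)W_N+D\A(\Phi)[\xi_N]V-(DF\circ\Phi)\,\xi_N.
\]
By \eqref{eq.lin} and $\LL v=F$, this equals $(\LL U)\circ\Phi$, where
\[
U=W_N\circ\Phi^{-1}-(\xi_N\circ\Phi^{-1})\cdot\nabla v.
\]
In $g^{(N+1)}$ there are no such terms, because $\Theta$ and $W$ have degree $N$. Each of the remaining terms, on either side of \eqref{eq.rolle}, is a constant multiple of
\[
D^k\A(\Theta)\big[\Theta^{(j_1)},\dots,\Theta^{(j_k)}\big]W^{(j_0)}\qquad\text{or}\qquad D^kF(\Theta)\big[\Theta^{(j_1)},\dots,\Theta^{(j_k)}\big].
\]
Here $j_1\ge\dots\ge j_k\ge1$, $j_0+\dots+j_k\in\{N,N+1\}$, and $j_0=0$ in the second expression. Moreover, either $k\ge2$, or $k=1$ and $j_0\ge1$.

\emph{Step 4: The error terms.} By \eqref{eq.xi1}, the terms involving $F$ are bounded by $Ch^{q+1}$. For the others we apply Proposition \ref{prop.multi} with
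\[
\varkappa=\min\{j_0,(1-3\eps)p\},\qquad\kappa=1+\gamma-\eps-\frac\varkappa p,\qquad\sigma=\frac\varkappa p+3\eps.
\]
Then $\sigma\in(0,1]$ and $\kappa+\sigma-1=\gamma+2\eps\in(0,1)$. By Step 2, the term is at most $Ch^{E-(N+2)\delta}t^{\gamma+2\eps-1}$, where we can take $E$ as follows.
\begin{itemize}
\item If $j_0\ge p$, then $E=(1-3\eps)p+\ell$.
\item If $j_1\ge q$, then $E=\varkappa+q-\sigma+(k-1)\ell=q+\varkappa(1-\frac1p)+(k-1)\ell-3\eps$. This is at least $q+\ell-3\eps$ if $k\ge2$, and at least $q+1-\frac1p-6\eps$ if $j_0\ge1$.
\item Otherwise $j_i<q$ for all $i\geq0$. Then $k>N/q-1$, and $E=k\ell\ge q+1$.
\end{itemize}
In all cases $E-(N+2)\delta\ge\beta'$, by \eqref{eq.eps}. We conclude that
\[
|\LL U|\le Ch^{\beta'}d^{\gamma+2\eps-1}\quad\text{in }\Phi(B_\rho^+).
\]

\emph{Step 5: Conclusion.} The function $U$ is continuous and vanishes outside $\Phi(B_\rho^+)$. So Lemma \ref{lem.barrier} gives $|U|\le Ch^{\beta'}\de_nv$. Let $\Delta^N$ denote the $N$-th difference with step $he$. In $B^+_{\rho/2}$ we have $W_N=\Delta^NV$ and, since $N\ge2$, $\xi_N=(\Delta^N\Psi)e_n$. Therefore
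\begin{equation}\label{eq.good}
\Big|\frac{\Delta^NV}{(\de_nv)\circ\Phi}-\Delta^N\Psi\Big|\le Ch^{\beta'}\quad\text{in }B^+_{\rho/2}.
\end{equation}
By \eqref{eq.growth} and \eqref{eq.V}, the quotient is $O(t^{1-2\eps})$. Letting $t\downarrow0$, we find $|\Delta^N\psi|\le Ch^{\beta'}$ for $|x'|<\rho/2$. Since $\Psi(\cdot,t)$ is an average of translates of $\psi$, also $|\Delta^N\Psi|\le Ch^{\beta'}$ in $B^+_{\rho/4}$. Going back to \eqref{eq.good},
\[
|\Delta^NV|\le Ch^{\beta'}t^{\gamma-\eps}\quad\text{in }B^+_{\rho/4}.
\]
These bounds hold for all $e$ and all small $h$, and $\beta<\beta'<N$. By the characterization of H\"older spaces through finite differences, $\psi$ and $t^{\eps-\gamma}V(\cdot,t)$ are bounded in $C^\beta$ near $0$. Since $\eps$ was arbitrarily small, $\mathbf P(\beta,\beta)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.smooth}]
From $\mathbf P(1,1+\alpha)$ and Proposition \ref{prop.boot} we get $\mathbf P(\beta,\beta)$ for $1<\beta<1+\alpha$. If $p=q>1$, then $\beta_*=p+1-\frac1p$. The gain $1-\frac1p$ is positive and increases with $p$, so the iteration reaches every exponent.
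\end{proof}

\section{Convexity and capacity estimates}\label{sec.5}

In this section $0$ is an arbitrary point of $\Gamma$, and the constants do not depend on which one. We measure the size of $w$ at scale $r$ by
\[
a(r)=\frac1{r^{n+1}}\int_{B_r}w,\qquad\tilde a(r)=\int_{\R^n}\min\Big\{\frac{|y|}r,\frac r{|y|}\Big\}\,d\mm(y),\qquad d\mm=\frac{w(y)\,dy}{|y|^{n+1}}.
\]
We have $a\le\tilde a<\infty$, because $w$ is H\"older continuous and $w(0)=0$.

Let $m(r)$ be the least $m\ge0$ such that $D^2v\ge-m\,\Id$ in $B_r$. This is a bounded nondecreasing function. We also set
\[
\theta(r)=r+\int_1^\infty\frac{m(\lambda r)-m(r)}{\lambda^2}\,d\lambda,\qquad\hat m=m+\theta,\qquad E=\hat m+\tilde a.
\]
Then $\hat m$ is nondecreasing, and $m(\lambda r)\le m(r)+\lambda\theta(r)$ for $\lambda\ge1$. By dominated convergence, $\theta(r)\to0$ as $r\downarrow0$. Since $\int_0^R(m(\lambda r)-m(r))\frac{dr}r\le m(\lambda R)\log\lambda$, we also have
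\begin{equation}\label{eq.S}
\int_0^R\theta(r)\frac{dr}r\le S(R):=R+\int_1^\infty m(\lambda R)\frac{\log\lambda}{\lambda^2}\,d\lambda.
\end{equation}

The aim of the section is the following inequality.

\begin{prop}\label{prop.key}
For every $\eta\in(0,1)$ there are $\rho\in(0,1)$ and $C_\eta$ such that
\[
a(r)\le\eta\,\tilde a(r)+\eta\,a(\rho r)+C_\eta\theta(r)\quad\text{for all }r\in(0,1].
\]
\end{prop}

\subsection{The potential of the contact set}
Write $v=v_r+h_r$, where
\[
v_r=G*(w\one_{B_{4r}})\ge0,\qquad h_r=G*(w\one_{\R^n\setminus B_{4r}})-\varphi.
\]
By the homogeneity of $G$,
\begin{equation}\label{eq.split}
\begin{gathered}
r^{-n}\int_{B_{2r}}v_r+|h_r(0)|+r|\nabla h_r(0)|\le Cr^2\tilde a(r),\\
r\|D^3h_r\|_{L^\infty(B_{2r})}\le C\big(\tilde a(r)+r\big).
\end{gathered}
\end{equation}
For the terms at the origin, we used that $v(0)=0$ and $\nabla v(0)=0$, while $v_r(0)\le C\int_{B_{4r}}w|y|^{1-n}$ and $|\nabla v_r(0)|\le C\int_{B_{4r}}w|y|^{-n}$.

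\begin{lem}\label{lem.pot}
Let $r\le1$.
\begin{enumerate}[\upshape(a)]
\item $G*(w\one_{B_r})\le Cr^2E(r)$ in $\R^n$.
\item If $\Lambda\cap\overline B_r$ lies within distance $\delta r$ of a hyperplane, with $0<\delta<\frac12$, then $a(r)\le CE(r)/|\log\delta|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Average $D^2h_r=D^2v-D^2v_r$ against a mollifier supported in $B_r$. By \eqref{eq.split}, the result is at least $-(m(r)+C\tilde a(r))\Id$. The bound on $D^3h_r$ then gives $D^2h_r\ge-CE(r)\Id$ in $B_{2r}$, and Taylor's formula gives $h_r\ge-Cr^2E(r)$ in $\overline B_r$. On $\Lambda\cap\overline B_r$ we have $G*(w\one_{B_r})\le v_r=-h_r$. We conclude by Lemma \ref{lem.G}(b).

(b) Call the hyperplane $\Pi$. For $y\in\Lambda\cap B_r$,
\[
\int_{\Pi\cap B_{3r}}G(x-y)\,d\mathcal H^{n-1}(x)\ge c\int_{\delta r}^r\frac{ds}s=c|\log\delta|.
\]
It is now enough to integrate (a) over $\Pi\cap B_{3r}$.
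\end{proof}

\subsection{Improvement of convexity}

\begin{lem}\label{lem.conv}
\begin{enumerate}[\upshape(a)]
\item For $r\le1$ we have $m(r)a(r)\le C\theta(r)E(r)$.
\item If $r^{-2}v(rx)\to\frac12x\cdot Ax$ in $L^1(B_2)$ as $r\downarrow0$, for some $A\ge0$, then $m(0^+)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ is comparable to $|x|^{1-n}$ and $n\geq2$, we can fix $M\ge4$ so that every bounded $g\ge0$ supported in $\overline B_r$ satisfies
\begin{equation}\label{eq.M}
\inf_{B_r}G*g-\sup_{\R^n\setminus B_{Mr}}G*g\ge cr^{1-n}\int g.
\end{equation}
Let $\bar m=m(3Mr)$. For $e\in\Sp^{n-1}$ and $0<h<r$, define
\[
z(x)=\bar m+\frac{v(x+he)+v(x-he)-2v(x)}{h^2}.
\]
Then $z\ge\bar m$ on $\Lambda$ and $z\ge0$ in $B_{2Mr}$. Outside $B_{2Mr}$ we have $z_-(y)\le m(2|y|)-m(r)$. In $\Omega$ we have $\LL z\ge-C$, because $w\ge0$, $w=0$ in $\Omega$, and $D^2f$ is bounded. Writing $z_+=z+z_-$, we deduce that
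\begin{equation}\label{eq.z}
\LL z_+\ge-C\theta(r)/r\quad\text{in }\Omega\cap B_{Mr}.
\end{equation}

(a) By Lemma \ref{lem.pot}(a), the function $g=w\one_{B_r}/(Cr^2E(r))$ satisfies $G*g\le1$. Let $\phi=G*\zeta$, where $\zeta$ is smooth and $\one_{B_1}\le\zeta\le\one_{B_2}$. Consider
\[
Z=\bar m\Big(G*g-\sup_{\R^n\setminus B_{Mr}}G*g\Big)-C_1\theta(r)\,\phi\Big(\frac{\cdot}{Mr}\Big).
\]
We have $Z\le\bar m\le z_+$ on $\Lambda$, and $Z\le0$ outside $B_{Mr}$. For $C_1$ large, \eqref{eq.z} gives $\LL Z\le\LL z_+$ in $\Omega\cap B_{Mr}$. So $Z\le z_+$ everywhere, and by \eqref{eq.M}
\[
z\ge c\,\bar m\,\frac{a(r)}{E(r)}-C\theta(r)\quad\text{in }B_r.
\]
Let $h\downarrow0$, and recall that $e$ is arbitrary. Then either $m(r)=0$, and there is nothing to prove, or
\[
m(r)\le\bar m-c\,\bar m\,\frac{a(r)}{E(r)}+C\theta(r).
\]
Since $m(r)\le\bar m\le m(r)+3M\theta(r)$, (a) follows.

(b) Assume that $m_*=m(0^+)>0$. Let $s=c_1m_*$, with $c_1\in(0,1)$ small, and $\zeta_r=\zeta(\cdot/r)$. Suppose that $z_+-s\zeta_r$ has a negative minimum, at a point $x$. Then $x\in B_{2r}$ and $z(x)<\bar m$, so $x\in\Omega$. By \eqref{eq.z},
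\[
-C\,\frac{\theta(r)+s}r\le\LL(z_+-s\zeta_r)(x)\le-\frac c{r^{n+1}}\int_{B_{2r}}(z-s).
\]
Hence $r^{-n}\int\zeta_rz\le C(\theta(r)+c_1m_*)$. On the other hand,
\[
\lim_{h\downarrow0}r^{-n}\int\zeta_rz=\bar m\int\zeta+\int r^{-2}v(rx)\,\de_{ee}\zeta(x)\,dx\ge m_*\int\zeta-o(1)
\]
as $r\downarrow0$, uniformly in $e$. These two bounds are incompatible if $c_1$, then $r$, and then $h$ are small enough. So $z\ge s$ in $B_r$, and therefore $m(r)\le m(3Mr)-c_1m_*$ for all small $r$. Letting $r\downarrow0$, we reach a contradiction.
\end{proof}

\subsection{Thick contact sets}
We next show that, if $v$ is almost convex and $\Lambda$ is not close to a hyperplane, then $a$ becomes much larger at smaller scales.

The matrix-valued measure $H=D^2v+m(2|y|)\,\Id$ is nonnegative. Let $|H|$ be its trace, and $I(t)=\int(t+|y|)^{-n-1}d|H|$. Testing against a cutoff, we get
\begin{equation}\label{eq.H}
|H|(B_t(y))\le Ct^{n-2}\sup_{B_{2t}(y)}v+Ct^nm(2|y|+2t).
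\end{equation}
In particular, $I(t)<\infty$. Let $Z$ be a smooth matrix field with compact support, so that $|\LL^*Z(y)|\le C(1+|y|)^{-n-1}$. Since $D^2w=\LL D^2v+D^2f$ in the sense of distributions,
\begin{equation}\label{eq.test}
\int Z(x):(D^2w)(tx)\,dx=t^{-n-1}\int(\LL^*Z)(y/t):dH(y)+O\big(\hat m(t)/t\big).
\end{equation}

Fix a smooth radial $\phi$ with $\one_{B_2}\le\phi\le\one_{B_3}$, and let $Y(t)=\int\phi(x)w(tx)\,dx$. Then
\begin{equation}\label{eq.Ya}
2^{n+1}a(2t)\le Y(t)/t\le3^{n+1}a(3t).
\end{equation}
We can write $x\phi(x)=-\nabla\phi_1(x)$ with $\phi_1\in C_c^\infty$. Hence $Y'(t)=t\int\phi_1(x)(\Delta w)(tx)\,dx$, and \eqref{eq.test} yields
\begin{equation}\label{eq.Y}
|Y'(t)|\le CtI(t)+C\hat m(t).
\end{equation}

\begin{lem}\label{lem.thick}
For every $\eta\in(0,1)$ there are $\rho,\kappa\in(0,1)$ with the following property. If $r\le1$, $a(r)\ge\eta\,\tilde a(r)$, and $\hat m(r)\le\kappa\,a(r)$, then $a(\rho r)\ge a(r)/\eta$.
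\end{lem}

\begin{proof}
In this proof constants may depend on $\eta$, but not on $\rho$ or $\kappa$.

\emph{Step 1: A cone where $v$ is small.} We have $0<E(r)\le2a(r)/\eta$. By Lemma \ref{lem.pot}(b), there is $\delta'>0$ such that $\Lambda\cap\overline B_r$ is not within distance $\delta'r$ of any hyperplane. By John's lemma, its convex hull contains a ball of radius $\delta r$, with $\delta=c(n)\delta'$.

Replace $v$ by $v(r\,\cdot)/(r^2a(r))$, and rescale $w$ and $f$ accordingly. Then $r=1$, $a(1)=1$, and $m(2)\le2\kappa$. Moreover, \eqref{eq.test} and \eqref{eq.Y} hold for $t\le1$ with $\kappa$ in place of $\hat m(t)$.

The convex hull of $\Lambda\cap\overline B_1$ contains $0$ and a ball $B_\delta(x_1)$. So it contains $B_{t\delta}(tx_1)$ for all $t\in(0,1]$. Since $v+\frac\kappa2|x|^2$ is convex in $\overline B_1$, we have $v\le\kappa$ on this convex hull. By \eqref{eq.H},
\begin{equation}\label{eq.cone}
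|H|\big(B_{t\delta/2}(tx_1)\big)\le C\kappa t^{n-2}\quad\text{for }t\in(0,1].
\end{equation}

\emph{Step 2: Concavity of $w$ in the cone.} Let $\zeta\in C_c^\infty(B_{\delta/2}(x_1))$ be a standard cutoff, with $0\le\zeta\le1$ and $\zeta=1$ in $B_{\delta/4}(x_1)$. Set $g(t)=\int\zeta(x)w(tx)\,dx$, so that $0\le g\le Y$. Then $g''(t)$ is the left-hand side of \eqref{eq.test} for $Z=\zeta(x)\,x\otimes x$. For $y\notin B_{\delta/2}(x_1)$,
\[
\LL^*Z(y)=-\int\zeta(x)\,x\otimes x\,K(x-y)\,dx\le-c(1+|y|)^{-n-1}\Id,
\]
because $\int\zeta(x)(x\cdot e)^2dx\ge c$ for every unit vector $e$. Inside that ball, $\LL^*Z$ is bounded. Using $H\ge0$, \eqref{eq.cone}, and \eqref{eq.Y}, we obtain
\begin{equation}\label{eq.conc}
-g''(t)\ge cI(t)-C\kappa t^{-3}\ge c\,\frac{|Y'(t)|}t-C\kappa t^{-3}\quad\text{for }t\in(0,1].
\end{equation}

\emph{Step 3: Integration.} Let $t_0=\rho/6$. The Green function of $-d^2/ds^2$ on $[t_0,1]$ takes values in $[0,1]$, and it is at least $t/4$ at the points $(t,s)$ with $2t_0\le t\le s\le\frac12$. Since $g\ge0$ at the endpoints, \eqref{eq.conc} gives, for $t\in[2t_0,\frac12]$,
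\[
\frac{Y(t)}t\ge\frac{g(t)}t\ge c\int_t^{1/2}\frac{Y'(s)}s\,ds-C\kappa t_0^{-4}.
\]
The integral equals $2Y(\frac12)-Y(t)/t+\int_t^{1/2}Y(s)s^{-2}ds$, and $Y(\frac12)\ge1$ by \eqref{eq.Ya}. So there is $c_1>0$ such that, if $\kappa t_0^{-4}$ is small enough,
\[
\frac{Y(t)}t\ge c_1+c_1\int_t^{1/2}\frac{Y(s)}s\,\frac{ds}s\quad\text{for }t\in[2t_0,\tfrac12].
\]
In particular $Y(s)/s\ge c_1$ on this interval, and hence $Y(2t_0)/(2t_0)\ge c_1^2\log\frac1{4t_0}$. By \eqref{eq.Ya}, $a(\rho)\ge c\log\frac1\rho$. We choose $\rho$ so that this is at least $1/\eta$, and then we choose $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}]
Take $\rho$ and $\kappa$ from Lemma \ref{lem.thick}. We may assume that $a(r)>\eta\tilde a(r)$ and $a(r)>\eta a(\rho r)$. By that lemma, $\hat m(r)>\kappa a(r)$, and therefore $E(r)\le C_\eta\hat m(r)$. On the other hand, Lemma \ref{lem.conv}(a) and $a\le E$ give
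\[
\hat m\,a=m\,a+\theta\,a\le C\theta E.
\]
Hence $a(r)\le C_\eta\theta(r)$.
\end{proof}

\section{Blow-ups at non-regular points}\label{sec.6}

We now sum Proposition \ref{prop.key} over all scales. Recall $S$ from \eqref{eq.S}, and let
\[
T(R)=\int_{\R^n}\frac{R\,w(y)}{(R+|y|)^{n+2}}\,dy.
\]

\begin{prop}\label{prop.int}
Let $0\in\Sigma$. Then, for every $R\in(0,1]$,
\[
\mm(B_{R/2})\le C\big(T(R)+S(R)\big).
\]
In particular, $\mm(\R^n)\le C$. The constant does not depend on the point of $\Sigma$.
\end{prop}

\begin{proof}
By \eqref{eq.deg} and \eqref{eq.H}, $I(t)\le C_\eps t^{-1-\eps}$ for $t\le1$ and all $\eps>0$. Since $Y(0^+)=0$, \eqref{eq.Y} and \eqref{eq.Ya} yield
\begin{equation}\label{eq.subpoly}
a(r)\le C_\eps r^{-\eps}\quad\text{for all }\eps>0,\ r\le1.
\end{equation}
We use this bound only qualitatively.

Let $\eta>0$ be a dimensional constant to be chosen, and take $\rho$ from Proposition \ref{prop.key}. Pick $\eps\in(0,\frac12]$ with $\rho^{-\eps}\le2$. For $r_0>0$, set
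\[
\omega(r)=\min\{1,(r/r_0)^\eps\},\qquad J=\int_0^Ra(r)\omega(r)\frac{dr}r.
\]
By \eqref{eq.subpoly}, $J$ is finite. By Fubini's theorem,
\begin{equation}\label{eq.J}
J\ge\int_{B_{R/2}}w(y)\,\omega(|y|)\int_{|y|}^{2|y|}\frac{dr}{r^{n+2}}\,dy\ge c(n)\int_{B_{R/2}}\omega(|y|)\,d\mm.
\end{equation}
Since $\omega$ is nondecreasing and $\omega(\lambda r)\le\lambda^\eps\omega(r)$ for $\lambda\ge1$, we have $\int_0^Ra(\rho r)\omega(r)\frac{dr}r\le2J$ and
\[
\int_0^R\min\Big\{\frac{|y|}r,\frac r{|y|}\Big\}\omega(r)\frac{dr}r\le\min\Big\{3\omega(|y|),\frac R{|y|}\Big\}.
\]
We integrate the last inequality against $\mm$, using the first bound in $B_{R/2}$ and the second outside. With \eqref{eq.J}, this gives $\int_0^R\tilde a\,\omega\frac{dr}r\le C(n)(J+T(R))$. Thus, by Proposition \ref{prop.key} and \eqref{eq.S},
\[
J\le C(n)\,\eta\,\big(J+T(R)\big)+C_\eta S(R).
\]
Choose $\eta$ with $C(n)\eta\le\frac12$, and absorb $J$ in the left-hand side. The estimate follows by letting $r_0\downarrow0$ in \eqref{eq.J}. For the last claim, take $R=1$ and recall that $w$ and $m$ are bounded.
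\end{proof}

Thanks to Proposition \ref{prop.int}, for $x\in\Sigma$ we can define
\begin{equation}\label{eq.A}
A_x=\int_{\R^n}D^2G(x-y)\,w(y)\,dy-D^2\varphi(x).
\end{equation}
We add a subscript $x$ to $\mm,m,S,T$ when they are centered at $x$.

\begin{prop}\label{prop.exp}
The map $x\mapsto A_x$ is continuous on $\Sigma$, and $A_x\ge0$. Moreover, as $r\downarrow0$,
\begin{equation}\label{eq.blow}
r^{-2}v(x+rz)\to\tfrac12z\cdot A_xz\quad\text{in }C^1(\overline B_1),\text{ uniformly for }x\in\Sigma.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Convergence at each point.} Let
\[
\epsilon_x(r)=r+\int\min\Big\{1,\frac r{|y-x|}\Big\}\,d\mm_x(y).
\]
By Proposition \ref{prop.int}, $\epsilon_x(r)$ decreases to $0$ as $r\downarrow0$. Say $x=0$. Then $\tilde a(r)\le\epsilon_0(r)$ and $|D^2h_r(0)-A_0|\le C\mm(B_{4r})\le C\epsilon_0(r)$. So \eqref{eq.split} gives
\begin{equation}\label{eq.L1}
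\int_{B_2}\big|r^{-2}v(x+rz)-\tfrac12z\cdot A_xz\big|\,dz\le C\epsilon_x(r).
\end{equation}
Since $v\ge0$, it follows that $A_x\ge0$. By Lemma \ref{lem.conv}(b), $m_x(0^+)=0$.

\emph{Step 2: Continuity.} Fix $x_0\in\Sigma$. By Step 1 and dominated convergence, $T_{x_0}(R)+S_{x_0}(2R)\to0$ as $R\downarrow0$. If $x\in\Sigma$ and $|x-x_0|<R/4$, then $T_x(R)\le CT_{x_0}(R)$ and $S_x(R)\le S_{x_0}(2R)$. Applying Proposition \ref{prop.int} at $x$, we get
\[
\int_{B_{R/4}(x_0)}\frac{w(y)}{|y-x|^{n+1}}\,dy\le C\big(T_{x_0}(R)+S_{x_0}(2R)\big).
\]
Thus the contribution of $B_{R/4}(x_0)$ to the integrals defining $A_x$ and $\epsilon_x(r)$ is small, uniformly for $x\in\Sigma$ near $x_0$. The contribution of its complement is continuous at $x_0$. Hence $A_x$ and $\epsilon_x(r)$ are continuous functions of $x\in\Sigma$.

\emph{Step 3: Uniformity.} The set $\Sigma$ is closed in $\Gamma$, hence compact. By Dini's theorem, $\epsilon_x(r)\to0$ uniformly on $\Sigma$. The functions inside the absolute value in \eqref{eq.L1} become convex after adding $C|z|^2$, with $C$ independent of $x$ and $r$. If convex $C^1$ functions converge in $L^1(B_2)$ to $C|z|^2$, then they converge in $C^1(\overline B_1)$. This proves \eqref{eq.blow}.
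\end{proof}

\section{Proof of Theorems \ref{thm.1} and \ref{thm.2}}\label{sec.7}

\begin{proof}[Proof of Theorem \ref{thm.2}]
By Theorem \ref{thm.smooth}, for every $\beta$ the free boundary is $C^\beta$ near every regular point. So the regular set is a $C^\beta$ hypersurface for all $\beta$, which is (i). Part (ii) follows from Proposition \ref{prop.exp}.

We turn to (iii). Since $\nabla v=0$ on $\Sigma$, \eqref{eq.blow} gives $|A_x(y-x)|=o(|y-x|)$ uniformly for $x,y\in\Sigma$. Moreover, $A_x$ is continuous on the compact set $\Sigma$. By Whitney's extension theorem, there is $X\in C^1(\R^n;\R^n)$ with $X(x)=0$ and $DX(x)=A_x$ for all $x\in\Sigma$.

Let $x_0\in\Sigma$ and $k=\dim\ker A_{x_0}$. Then $n-k$ components of $X$ have linearly independent gradients at $x_0$. By the implicit function theorem, their common zero set is a $k$-dimensional $C^1$ manifold near $x_0$, and it contains $\Sigma$.
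\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
The operator $-(-\Delta)^{1/2}$ is of the form \eqref{eq.L} with $\mu$ a positive constant, so Theorem \ref{thm.2} applies.
\end{proof}

\section{A nondegeneracy property}\label{sec.8}

For the half Laplacian, formula \eqref{eq.A} has a sign. This comes from the factorization used in \cite[Section 9]{FR18}, following \cite{BFR18}.

\begin{proof}[Proof of Corollary \ref{cor.1}]
Let $P=\Delta+\sum_{i,j}b_ib_j\de_{ij}$. Comparing symbols, $\LL^*\LL=-P$. Hence $PG=-\LL^*\delta_0=c_n|x|^{-n-1}$ in $\R^n\setminus\{0\}$, with $c_n>0$. For $x_0\in\Sigma$, \eqref{eq.A} gives
\[
\operatorname{tr}A_{x_0}+b\cdot A_{x_0}b=c_n\int_{\R^n}\frac{w(y)}{|y-x_0|^{n+1}}\,dy-P\varphi(x_0).
\]
The integral is positive, because $G*w=u>0$. Also $P\varphi(x_0)\le0$, because $\Lambda\subset\{\varphi>0\}$. So $A_{x_0}\ne0$. The last assertion follows from Theorem \ref{thm.1} and the compactness of $\Sigma$.
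\end{proof}

\end{document}
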